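\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Optimal number of angles for resolving the Fock states of cold atoms in an optical lattice by cavity transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Atoms in an optical lattice shift the resonance of a cavity by an amount that depends on their Fock state and on the angle between the cavity and the lattice. For a few atoms, varying this angle is known to separate the Fock states. In this paper we find how many angles are needed for a large lattice. Let $K$ sites hold fewer than $b$ atoms each, and let $\gamma$ be the cavity linewidth in units of the shift per atom. When one sample is probed at several angles in turn, the least number of angles that identifies every Fock state is asymptotically $K\ln b/\ln(\sqrt K/\gamma)$. This holds below the critical linewidth $\gamma_c=4/(3\sqrt3)$, above which no set of angles separates all states by a linewidth. At fixed linewidth the number of angles is thus a vanishing fraction of the number of sites, and $O(K)$ transmitted photons suffice. Neither an adaptive choice of angles nor a preselected set of arbitrary mode profiles does better to leading order. The same law holds for Gaussian reading errors, even when they are much larger than the shift per atom. In contrast, spectra averaged over many samples need an exponentially narrow line, however many angles are scanned.
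\end{abstract}
\maketitle

\section{Introduction}
Cold atoms in an optical lattice realize strongly correlated states such as the Mott insulator and the superfluid \cite{Jaksch,Greiner}. Much of the information about these states lies in the joint distribution of the site occupations, that is, in the weights of the Fock states. A quantum gas microscope samples this distribution by imaging the sites \cite{Microscope}. An optical cavity couples to all illuminated sites at once \cite{Cavity}, and it can probe them without removing the atoms.

Mekhov, Maschler and Ritsch showed that the transmission spectrum of such a cavity maps the distribution of one collective atom number \cite{Mekhov1}; see also \cite{Chen}. They also remarked that the measurement can be continued on the projected state in a new geometry. Later work studied the state reduction \cite{Mekhov2} and the correlation functions accessible by global addressing \cite{Kozlowski}. Schemes that reach individual sites use further resources, such as spatially resolved detection \cite{Ashida} or local light shifts \cite{Hu}. The joint readout of qubits in ref.~\cite{Wei} instead assigns a separate transmission peak to each basis state. Recent experiments couple atom arrays to a single mode and read the atom number from the spectrum \cite{Arrays}.

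Agarwala, Nath, Lugani, Thyagarajan and Ghosh \cite{Agarwala} proposed to vary the angle between the cavity and the lattice. They showed that the Fock states regroup among the peaks as the angle changes. Their examples have up to eight atoms at a generic angle, where some peaks remain unresolved. They did not determine which angles to use, how many are needed, or how narrow the line must be for a large lattice.

These questions can also be viewed as a problem of weighing coins. If arbitrary subsets may be weighed exactly, $K$ coins of two kinds are identified by $(2+o(1))K/\log_2K$ preselected weighings, and no fewer \cite{ErdosRenyi,Lindstrom}. For perturbed weighings and partial recovery, Li and Wang found the optimum up to a constant factor \cite{LiWang}. A plane wave, however, cannot select subsets. It has one free parameter and measures a Fourier component of the occupations. Integer vectors are determined by very few \emph{exact} Fourier coefficients \cite{Viviano1}, but the known stability results are much weaker. Levinson and Markel found numerically that the inversion for binary vectors is stable when about a third of the coefficients are given \cite{Markel}. Levinson and Viviano recently estimated the precision required by lattice reduction and tested the estimates numerically \cite{Viviano2}. We know of no earlier proof of exact recovery of all binary vectors, at fixed precision, from a vanishing fraction of the Fourier data.

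In this paper we give such a proof, with the optimal constant. Our main result is that the least number of angles that resolves all $b^K$ Fock states is asymptotically
\begin{equation}
\frac{K\ln b}{\ln(\sqrt K/\gamma)} .\label{law}
\end{equation}
For hard-core atoms and a fixed linewidth this is $2K/\log_2K$. Turning a plane standing wave is therefore as efficient, to leading order, as exact weighing of freely chosen sites. The construction uses equally spaced spatial frequencies with an offset of a special arithmetic form. Several of its tools are known. Aliasing is standard in sparse Fourier algorithms \cite{Pawar}. The separation of values of integer polynomials is of the type used by Liouville and Garsia \cite{Garsia}. The plan of leaving few errors after an orthogonal transform and removing them in a second stage follows ref.~\cite{LiWang}.

The paper is arranged as follows. Section \ref{model} describes the model and states the result precisely. Section \ref{method} treats a single angle and the limits of averaged spectra, then constructs the optimal sets of angles and extends them to the superfluid and to planar lattices. Section \ref{lower} proves the matching lower bounds. We conclude with the range of validity and the questions that remain open.

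\section{Model}\label{model}
We use the single mode model of refs.~\cite{Mekhov1,Agarwala}. A deep one dimensional lattice of spacing $d$ has $M$ sites, of which $j=1,\dots,K$ are illuminated. The cavity mode is a standing wave of wavelength $2d$ at an angle $\theta$ to the lattice, with an antinode at $j=0$. Tunnelling and spontaneous emission are neglected. In the frame of the probe the cavity field obeys
\begin{equation}
\dot{\hat a}=i(\Delta_p-\delta_0\hat D_{00})\hat a-\kappa\hat a+\eta_0,\qquad
\hat D_{00}=\sum_{j=1}^K\cos^2(j\pi\cos\theta)\,\hat n_j .\label{heisen}
\end{equation}
Here $\Delta_p$ is the probe detuning, $\delta_0$ the shift due to one atom at an antinode, $\kappa$ the decay rate and $\eta_0$ the pump amplitude. We label the angle by $\varphi=2\pi\cos\theta$, which covers $[0,2\pi]$. A Fock state $n=(n_1,\dots,n_K)$ has the eigenvalue
\begin{equation}
F(\varphi,n)=\sum_{j=1}^Kn_j\cos^2\frac{j\varphi}{2}=\frac{N_K}{2}+\frac12\sum_{j=1}^Kn_j\cos j\varphi ,\label{F}
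\end{equation}
where $N_K=\sum_jn_j$. We use the same linear function for differences of Fock states.

With $x=\Delta_p/\delta_0$, the stationary transmission relative to its peak value is $\mathcal L(x-F)$, where
\begin{equation}
\mathcal L(x)=\frac{\gamma^2}{\gamma^2+4x^2},\qquad \gamma=\frac{2\kappa}{|\delta_0|}.
\end{equation}
Thus $\gamma$ is the full linewidth in units of the shift per atom. A state with Fock weights $p(n)$ gives the averaged spectrum
\begin{equation}
I_p(x,\varphi)=\sum_np(n)\,\mathcal L\big(x-F(\varphi,n)\big),\label{avg}
\end{equation}
which is the quantity studied in ref.~\cite{Agarwala}. Until section \ref{general} we consider the set $\Omega_b=\{0,\dots,b-1\}^K$ with $b\ge2$. Its lines lie in $[0,W]$ with $W=(b-1)K$. The case $b=2$ describes hard-core atoms, and $b=N+1$ includes every state of $N$ atoms.

The operators $\hat D_{00}$ at different angles commute and are conserved. One frozen sample can therefore be probed at angles $\varphi_1,\dots,\varphi_m$ in turn. We say that these angles \emph{resolve} a set of Fock states if any two different states $n,n'$ of the set satisfy
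\begin{equation}
\max_k|F(\varphi_k,n)-F(\varphi_k,n')|\ge\gamma .\label{resolve}
\end{equation}
Equivalently, $n$ is determined by any readings $y_k$ with $|y_k-F(\varphi_k,n)|<\gamma/2$.

Such readings are obtained by a simple scan. Step $x$ across $[0,W]$ in steps of $\gamma/2$, using $G\le2W/\gamma+2$ points, and report the point with the most counts. We dwell long enough at each point for the stationary solution to apply. For given $n$, Eq.~(\ref{heisen}) describes a coherently driven linear oscillator, so the counts are Poissonian with mean $\Lambda\mathcal L(x-F)$, where $\Lambda$ is the mean count on resonance. The point nearest the line has mean at least $0.8\Lambda$. Every point at distance $\gamma/2$ or more has mean at most $0.5\Lambda$.

A Poisson variable of mean $\rho$ crosses a level $u$ with probability at most $\exp[-u\ln(u/\rho)+u-\rho]$. At $u=0.65\Lambda$ this is below $e^{-\Lambda/70}$ in both cases. Hence $\Lambda=70\ln(mG/\epsilon)$ makes all $m$ readings valid with probability at least $1-\epsilon$. The sum of $\mathcal L$ over a scan is at most $1+\pi$, so the mean number of transmitted photons is at most
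\begin{equation}
70(1+\pi)\,m\ln(mG/\epsilon).\label{photons}
\end{equation}
All measurement operators are diagonal in the Fock basis. If the angles resolve the support of $p$, the decoded state is therefore distributed as $p$ to within $\epsilon$ in total variation. The sample is left in the decoded Fock state with mean fidelity at least $1-\epsilon$.

We can now state the result. Let $m_*$ be the least number of angles that resolves $\Omega_b$, and put
\begin{equation}
\lambda=\ln K,\qquad \Gamma=\ln\frac{\sqrt K}{\gamma},\qquad \gamma_c=\frac{4}{3\sqrt3}=0.7698\ldots
\end{equation}
\emph{Fix $b\ge2$ and $\gamma_1<\gamma_c$. As $K\to\infty$, uniformly for $0<\gamma\le\gamma_1$,}
\begin{equation}
(1-o(1))\frac{K\ln b}{\Gamma}\ \le\ m_*\ \le\ (1+o(1))\frac{K\ln b}{\Gamma}+1 .\label{main}
\end{equation}
\emph{The upper bound is attained with decoding time polynomial in $K$ and $1/\gamma$. The lower bound also holds for adaptively chosen angles, and for preselected modes of any profile with $|u|^2\le1$. For $\gamma>\gamma_c$ and $K\ge3$, no set of angles resolves $\Omega_b$.}

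For fixed $b$, $\gamma$ and $\epsilon$, Eqs.~(\ref{photons}) and (\ref{main}) give $O(K)$ transmitted photons in all.

\section{Methodology}\label{method}
\subsection{Single angle}\label{single}
We first ask how well one angle can separate the lines. Choose an integer $a$ coprime to $b$ with $|a|<2b$, and set
\begin{equation}
2\cos\varphi=a/b .\label{magic}
\end{equation}
The identity $2\cos(j+1)\varphi=(2\cos\varphi)(2\cos j\varphi)-2\cos(j-1)\varphi$ shows that $2\cos j\varphi$ is a monic integer polynomial of degree $j$ in $a/b$ for $j\ge1$. Let $v=n-n'$ be the difference of two distinct states of $\Omega_b$, and let $J$ be the last site with $v_J\ne0$. By Eq.~(\ref{F}), $4b^JF(\varphi,v)$ is an integer congruent to $v_Ja^J$ modulo $b$. It is not zero, because $0<|v_J|<b$. Thus
\begin{equation}
|F(\varphi,n)-F(\varphi,n')|\ge\tfrac14b^{-K}.\label{gap1}
\end{equation}

The $k$th line on either side of a given line is then at least $kb^{-K}/4$ away. Using $\mathcal L(x)\le\gamma^2/(4x^2)$ and $\sum_kk^{-2}=\pi^2/6$, we obtain
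\begin{equation}
\sum_n\big|I_p(F(\varphi,n),\varphi)-p(n)\big|\le\frac{4\pi^2}{3}\,\gamma^2b^{2K}.\label{heights}
\end{equation}
So for $\gamma\ll b^{-K}$ the peak heights of one spectrum give the whole Fock distribution.

As an example, take the case $N=K=2$, $M=3$, $\kappa=0.1\delta_0$ of ref.~\cite{Agarwala}. At $\theta=30^\circ$ two of the six lines are only $0.054$ apart and merge. With $b=3$ and $a=5$, Eq.~(\ref{magic}) gives $\theta\simeq84.65^\circ$ and the site weights $33/36$ and $25/36$. The lines then lie at $0,25,33,50,58,66$ in units of $1/36$. Their least spacing, $2/9$, exceeds the linewidth $\gamma=0.2$.

\subsection{Averaged spectra at many angles}\label{averaged}
One might hope that scanning the angle in Eq.~(\ref{avg}) removes the need for an exponentially narrow line. We show by moment matching, a standard device in statistics \cite{WuYang}, that it does not.

Take any $D$ states of $\Omega_b$, with $K\ge2$ and $D\ge K$. We look for real numbers $c(n)$ on these states, not all zero, such that
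\begin{equation}
\sum_nc(n)F(\varphi,n)^r=0,\qquad r=0,\dots,R-1 .\label{moments}
\end{equation}
The left side is a cosine polynomial of degree at most $rK$. Imposing Eq.~(\ref{moments}) at \emph{all} angles therefore takes at most $\sum_{r<R}(rK+1)\le KR^2/2$ linear conditions. A solution exists for $R=\lfloor\sqrt{D/K}\rfloor$. If only $m<D$ given angles are used, a solution exists for $R=\lfloor(D-1)/m\rfloor$. The condition $r=0$ shows that the positive and negative parts of $c$ have equal sums. After normalization they are two distributions $p,q$ with disjoint supports, whose line positions have the same moments of order less than $R$.

Now write $\mathcal L(x-f)=\frac\gamma2\,{\rm Im}\frac1{f-w}$ with $w=x+i\gamma/2$. Put $\tilde f=2f/W-1$ and $\tilde w=2w/W-1$, and let $T_R$ be the Chebyshev polynomial. Then
\begin{equation}
P(f)=\frac{1-T_R(\tilde f)/T_R(\tilde w)}{f-w}
\end{equation}
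is a polynomial of degree $R-1$. On $[0,W]$ we have $|T_R(\tilde f)|\le1$ and $|f-w|\ge\gamma/2$. Hence $\frac\gamma2{\rm Im}P(f)$ differs from $\mathcal L(x-f)$ by at most $1/|T_R(\tilde w)|$.

Write $\tilde w=\cos(u+it)$. Since ${\rm Im}\,\tilde w=\gamma/W$, we have $\sinh|t|\ge\gamma/W$, and $|T_R(\tilde w)|=|\cos R(u+it)|\ge\sinh R|t|$. The polynomial has the same average under $p$ and $q$. Therefore, at every detuning and every angle considered,
\begin{equation}
|I_p(x,\varphi)-I_q(x,\varphi)|\le\frac{2}{\sinh\!\big(R\,{\rm arsinh}(\gamma/W)\big)} .\label{nogo}
\end{equation}

Take $D=b^K$ with $b$ fixed. At fixed $\gamma$, two states with no Fock component in common then have spectra that agree at all angles to within $\exp(-c\,b^{K/2}K^{-3/2})$ for large $K$, with a constant $c>0$. A fixed contrast between all such pairs requires $\gamma=O(K^{3/2}b^{-K/2})$. With $m$ given angles it requires $\gamma=O(mKb^{-K})$, so that Eq.~(\ref{heights}) is optimal up to a polynomial factor. Restricting to the largest sector of fixed $N_K$ reduces $D$ by at most a factor $W+1$. Averaged spectra thus cannot resolve a large Fock space at a fixed linewidth. From now on we probe the same sample at all angles.

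\subsection{Many angles on one sample}\label{many}
\subsubsection{Explicit angles}
For an integer $L\ge1$ choose
\begin{equation}
\varphi_k=\frac{\alpha+2\pi k}{L},\quad k=0,\dots,L-1,\qquad \alpha=\arccos\frac1{2b}.\label{angles}
\end{equation}
Write Eq.~(\ref{F}) as $F=\frac14\sum_{j=-K}^Kc_je^{ij\varphi}$, with $c_{\pm j}=n_j$ and $c_0=2N_K$. For $\ell=0,\dots,L-1$ define
\begin{equation}
Y_\ell(n)=\frac1L\sum_kF(\varphi_k,n)e^{-i\ell\varphi_k}=\frac14\sum_tc_{\ell+tL}\,z^t,\qquad z=e^{i\alpha}.\label{Y}
\end{equation}
The second equality holds because the sum over $k$ removes all $j\not\equiv\ell\pmod L$. Parseval's identity reads
\begin{equation}
\sum_\ell|Y_\ell|^2=\frac1L\sum_kF(\varphi_k,\cdot)^2 .\label{parseval}
\end{equation}
We call the sites $j\equiv\pm\ell\pmod L$ the \emph{class} $\ell$. A class has at most $S=2K/L+1$ sites, and each site is in one or two classes.

Let $v$ be an integer vector that does not vanish on class $\ell$ and satisfies $|v_j|<b$ there. Then $4Y_\ell(v)$ is a power of $z$ times $Q(z)$, where $Q$ is an integer polynomial of degree $h\le2K/L$. The leading coefficient of $Q$ is one of the nonzero $v_j$. This holds also for $\ell=0$, because the coefficients are then symmetric about $c_0$.

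The number $z$ is a root of $bz^2-z+b$. This polynomial is primitive, and it is irreducible over the rationals because its roots are not real. If $Q(z)$ were zero, Gauss's lemma would make $b$ divide the leading coefficient of $Q$, which is impossible. The resultant of the two polynomials, $b^hQ(z)Q(\bar z)=b^h|Q(z)|^2$, is therefore a nonzero integer. We conclude that
\begin{equation}
|Y_\ell(v)|\ge\mu,\qquad \mu=\tfrac14b^{-K/L}.\label{gap}
\end{equation}
By Eq.~(\ref{parseval}), the $L$ angles (\ref{angles}) resolve $\Omega_b$ for every $\gamma\le\mu$. This holds for all $K$, $L$ and $b$.

If $v$ vanishes on class $\ell$, then $Y_\ell(v)$ is zero or, for $\ell=0$, a multiple of $1/2$. The distinct values of $Y_\ell$ on $\Omega_b$ are thus at least $\mu$ apart, and each fixes the occupations in its class. To decode, we compute $\tilde Y_\ell$ from the readings by Eq.~(\ref{Y}) and take the nearest allowed value. Class $\ell$ is decoded correctly whenever $|\tilde Y_\ell-Y_\ell|<\mu/2$. The table of allowed values has at most $(W+1)b^{S}$ entries, which is polynomial in $K$ and the inverse reading error for the choices of $L$ below.

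The condition $\gamma\le\mu$ still lacks the factor $\sqrt K$ of Eq.~(\ref{law}). This factor arises because, by Eq.~(\ref{parseval}), the reading errors are shared among all $L$ classes. We show this first for random errors and then for arbitrary bounded ones.

\subsubsection{Gaussian errors}\label{gauss}
Suppose that the readings have independent Gaussian errors of mean zero and variance $\sigma^2$, the usual model of a shot noise limited frequency estimate. For $2\ell\not\equiv0\pmod L$, the error $\tilde Y_\ell-Y_\ell$ is a circular complex Gaussian of mean square $\sigma^2/L$. Otherwise it is a fixed phase times a real Gaussian of that variance. In both cases its modulus reaches $\mu/2$ with probability at most $\exp(-L\mu^2/8\sigma^2)$. For every state of $\Omega_b$, the probability that any site is decoded wrongly is therefore at most
\begin{equation}
L\exp\Big(-\frac{L\,b^{-2K/L}}{128\,\sigma^2}\Big).\label{perr}
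\end{equation}

Fix $b$ and $\xi>0$, let $\sigma\le K^{1/2-\xi}$, and put $\Gamma_\sigma=\ln(\sqrt K/\sigma)\ge\xi\lambda$. Choose
\begin{equation}
L=\Big\lceil\frac{K\ln b}{\Gamma_\sigma-2\ln\Gamma_\sigma}\Big\rceil .\label{Lgauss}
\end{equation}
For large $K$ we have $b^{-2K/L}\ge\sigma^2\Gamma_\sigma^4/K$ and $K\ln2/\Gamma_\sigma\le L\le K$. The bound (\ref{perr}) is then at most $K\exp(-\Gamma_\sigma^3/200)$, which tends to zero. The explicit angles alone thus attain the law (\ref{law}), with $\sigma$ in place of $\gamma$. The error $\sigma$ may even grow as a power of $K$, so that no individual reading is sensitive to a single atom.

\subsubsection{Bounded errors}\label{bounded}
We now prove the upper bound in Eq.~(\ref{main}). If $\Gamma\ge\lambda^2$, take $L=\lceil K\ln b/\ln(1/4\gamma)\rceil$. Then $\mu\ge\gamma$ and $\ln(1/4\gamma)=(1-o(1))\Gamma$, so Eq.~(\ref{gap}) suffices.

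It remains to treat $\lambda/2\le\Gamma<\lambda^2$. For later use we resolve a larger set $\Omega_b^+$, in which up to $K/\lambda^{10}$ \emph{exceptional} sites may hold any number of atoms. The estimates below are uniform in $b\ge2$. We use three groups of angles:
\begin{enumerate}
\item the angles (\ref{angles}), with $L=\lceil K\ln b/(\Gamma-5\ln\lambda)\rceil$;
\item the angle $\varphi=0$;
\item $m'=\lceil K/\lambda^3\rceil$ angles $\psi_k$, drawn once, independently and uniformly from $[0,2\pi)$.
\end{enumerate}
Since $K\ln b/\Gamma\ge K\ln2/\lambda^2$, their total number is
\begin{equation}
m=\Big[1+O\Big(\frac{\ln\lambda}{\lambda}\Big)\Big]\frac{K\ln b}{\Gamma}.\label{total}
\end{equation}
We show that, with probability tending to one, the draw resolves all of $\Omega_b^+$. Suppose that $v=n-n'\ne0$, with $n,n'\in\Omega_b^+$, satisfies $|F(\varphi,v)|<\gamma$ at all these angles.

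The first group forces $v$ to be sparse. At most $4K/\lambda^{10}$ classes contain an exceptional site of $n$ or $n'$. Every other class on which $v$ does not vanish obeys Eq.~(\ref{gap}). By Eq.~(\ref{parseval}), the number of those classes is less than
\begin{equation}
\frac{\gamma^2}{\mu^2}=16\gamma^2b^{2K/L}\le\frac{16K}{\lambda^{10}} .\label{bad}
\end{equation}
For large $K$ a class has at most $S\le2\Gamma/\ln2+1\le3\lambda^2$ sites. Hence $v$ has at most $s=\lceil60K/\lambda^8\rceil$ nonzero entries.

The angle $\varphi=0$ gives $|\sum_jv_j|<1$, so $\sum_jv_j=0$. It follows that $F(\varphi,v)=\frac12\sum_jv_j\cos j\varphi$ and that $\|v\|^2=\sum_jv_j^2$ is even.

For the third group we use the restricted isometry theorem for bounded orthonormal systems (\cite{RV}; \cite{FR}, Theorem 12.31). Let $K$ orthonormal functions, bounded by $B$, be sampled at $m'$ independent points drawn from their probability measure. Let $A$ be the matrix of samples divided by $\sqrt{m'}$. If $m'\ge CB^2\delta^{-2}r\ln^4K$, with a universal constant $C$, then with probability at least $1-K^{-\ln^3K}$
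\begin{equation}
(1-\delta)\|v\|^2\le\|Av\|^2\le(1+\delta)\|v\|^2\label{rip}
\end{equation}
for all $v$ with at most $r$ nonzero entries. We apply this to $\sqrt2\cos j\psi$ with $r=2s$ and $\delta=1/5$. The requirement on $m'$ is $O(K/\lambda^4)$, which is met for large $K$. We obtain
\begin{equation}
\frac1{m'}\sum_kF(\psi_k,v)^2=\frac18\|Av\|^2\ge\frac{\|v\|^2}{10}.
\end{equation}
For $\|v\|^2\ge6$ this exceeds $\gamma_c^2=16/27$, a contradiction. Only $\|v\|^2=4$ and $\|v\|^2=2$ remain. We show that for each such $v$ of zero sum, a uniform random angle gives $|F|\ge\gamma_1$ with probability at least some $\beta>0$ that depends only on $\gamma_1$.

If $\|v\|^2=4$, the vector has four entries $\pm1$. Let $J$ be the last of these sites. Then $F^2\le4$ is a cosine polynomial with mean $1/2$ and highest term $\frac18\cos2J\varphi$. The Fej\'er weight
\begin{equation}
\Phi(\varphi)=1+2\sum_{r=1}^4\Big(1-\frac r5\Big)\cos2rJ\varphi
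\end{equation}
has mean $1$ and lies between $0$ and $5$. The mean of $\Phi F^2$ is $\frac12+\frac1{10}$, so that of $\Phi(F^2-\gamma_c^2)$ is $\frac35-\frac{16}{27}=\frac1{135}$. This function never exceeds $20$. Hence $|F|>\gamma_c$ with probability at least $1/2700$.

If $\|v\|^2=2$, one atom has been moved between sites $i<j$. Write $(j+i)/(j-i)=p/q$ in lowest terms. Then
\begin{equation}
|F|=\tfrac12|\cos i\varphi-\cos j\varphi|=|\sin pu\,\sin qu|,\label{pair}
\end{equation}
where $u=(j+i)\varphi/2p$ is uniform modulo $\pi$, and $p>q\ge1$.

Suppose first that $p\ge3$. The set where $|\sin pu|\ge0.9$ has probability above $1/4$ and is invariant under $u\to u+\pi/p$. Under these shifts $qu$ runs through $p$ equally spaced points modulo $\pi$. At least $\lfloor p/3\rfloor\ge p/5$ of them lie in $[\pi/3,2\pi/3]$. Thus $|F|\ge0.9\sqrt3/2>\gamma_c$ with probability at least $1/20$.

If $p=2$, then $|F|=2\sin^2u\,|\cos u|$. Its maximum is exactly $\gamma_c$, reached at $\cos^2u=1/3$. It therefore exceeds $\gamma_1$ with a fixed positive probability.

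There are at most $2(2K)^4$ vectors in these two cases. The probability that one of them has $|F|<\gamma_1$ at all the $\psi_k$ is at most $2(2K)^4(1-\beta)^{m'}$, which tends to zero. This completes the proof of the upper bound. The case $p=2$ also establishes the threshold. Two states that differ by moving an atom from site $1$ to site $3$ are never more than $\gamma_c$ apart, so no set of angles resolves $\Omega_b$ for $\gamma>\gamma_c$.

The proof also gives an efficient decoder. The reading errors satisfy $\sum_\ell|\tilde Y_\ell-Y_\ell|^2<\gamma^2/4$, so fewer than $\gamma^2/\mu^2$ classes have an error of $\mu/2$ or more. We count these classes, those with an exceptional site, and class $0$ as possibly wrong. Table lookup then gives an estimate $\tilde n$ with at most $s$ wrong sites. Rounding the reading at $\varphi=0$ gives $N_K$. The third group now yields $A(n-\tilde n)$ with an error of norm below $\sqrt2\gamma$.

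We use Theorem 1.2 of ref.~\cite{Candes}. If Eq.~(\ref{rip}) holds for $r=2s$ with $\delta<\sqrt2-1$, then minimizing the $\ell_1$ norm subject to the error bound recovers any vector with $s$ nonzero entries to within a constant times that bound. This convex problem therefore gives $n$ to within $C'\gamma$, and rounding gives an integer vector within $2C'\gamma$ of $n$. For $\gamma<1/(2C')$ it is $n$ itself. Otherwise we test the $K^{O(1)}$ integer vectors within this distance. Exactly one of them lies in $\Omega_b^+$ and fits all the readings.

\subsection{More general cases}\label{general}
\subsubsection{Superfluid}
A superfluid has no strict bound on its occupations. For $N=\nu M$ atoms each $n_j$ is binomial, and
\begin{equation}
{\rm Prob}(n_j\ge b)\le\binom NbM^{-b}\le\frac{\nu^b}{b!}.
\end{equation}
Fix $\nu>0$ and $\gamma<\gamma_c$, and choose the least $b\ge2$ with $\nu^b/b!\le\lambda^{-11}$. Then $b=O(\ln\lambda)$. By Markov's inequality, the weight of the superfluid outside $\Omega_b^+$ is at most $1/\lambda$. By Eq.~(\ref{total}), its Fock state is read exactly, with probability tending to one, from
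\begin{equation}
m=O\Big(\frac{K\ln\ln\ln K}{\ln K}\Big)
\end{equation}
angles.

We can also dispense with any assumption on the state except $N_K\le\nu K$. Every such Fock state lies in $\Omega_b^+$ for $b=\lceil\nu\lambda^{10}\rceil$. This whole Fock space is therefore resolved by $O(K\ln\ln K/\ln K)$ angles. Conversely, it contains exponentially many states, and one angle sorts them into at most $\nu K/\gamma+1$ intervals of length $\gamma$. At least a constant times $K/\ln K$ angles are thus needed.

\subsubsection{Planar lattices}
Consider sites at $(j_1d,j_2d)$, with $1\le j_1\le K_1$ and $0\le j_2<K_2$. Their weights are $\cos^2[(j_1\varphi_1+j_2\varphi_2)/2]$, where $(\varphi_1,\varphi_2)=2d(k_x,k_y)$. As the cavity axis is turned in space, this pair covers a disc of radius $2\pi$, which contains $[-\pi,\pi]^2$. We may therefore choose $\varphi_1\equiv\varphi$ and $\varphi_2\equiv K_1\varphi$ modulo $2\pi$. The weights become $\cos^2(j\varphi/2)$ with $j=j_1+K_1j_2$, and all the constructions above apply with $K=K_1K_2$. The lower bound of section \ref{fixed} applies too. Equation (\ref{main}) therefore holds for preselected directions on a planar lattice.

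\section{Lower bounds}\label{lower}
\subsection{Preselected modes}\label{fixed}
Here we allow any $m$ modes, with shifts $F_k=\sum_jw_{kj}n_j$ and $0\le w_{kj}\le1$. The argument is an entropy form of that of Erd\H{o}s and R\'enyi \cite{ErdosRenyi}. Let $n$ be uniform on $\Omega_b$. The variance of each $F_k$ is then at most $Kb^2/12$.

If the modes resolve $\Omega_b$, then $\gamma\le1$ and the integers $Z_k=\lfloor F_k/\gamma\rfloor$ determine $n$. Each $Z_k$ has standard deviation at most $b\sqrt{K/12}/\gamma+\frac12$. An integer variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$ \cite{Cover}. Adding the entropies gives
\begin{equation}
K\ln b\le m\ln\Big[\sqrt{2\pi e}\Big(\frac{b\sqrt{K/12}}{\gamma}+1\Big)\Big]\le m\ln\frac{4b\sqrt K}{\gamma}.\label{LB}
\end{equation}
This proves the lower bound in Eq.~(\ref{main}). Together with Eq.~(\ref{gap}), it also gives a statement for every finite size. The largest linewidth $\gamma_m$ at which $m$ angles can resolve $\Omega_b$ satisfies
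\begin{equation}
\tfrac14\,b^{-K/m}\le\gamma_m\le4b\sqrt K\;b^{-K/m}.\label{finite}
\end{equation}

With Gaussian errors, one reading carries at most $\frac12\ln(1+Kb^2/12\sigma^2)$ of information about $n$. If the error probability is at most $\epsilon$, Fano's inequality \cite{Cover} gives
\begin{equation}
(1-\epsilon)K\ln b-\ln2\le\frac m2\ln\Big(1+\frac{Kb^2}{12\sigma^2}\Big).
\end{equation}
As $\epsilon\to0$ this matches Eq.~(\ref{Lgauss}) to leading order.

\subsection{Adaptive angles}
If an angle may depend on the earlier readings, the variance bound used above no longer applies directly. We replace it by finding a large set of states whose lines stay close together at every angle. Here $b$ is fixed.

Let $f(\varphi,n)=F(\varphi,n)-N_K/2$, and take the nodes $\chi_i=2\pi i/(2K+1)$ for $i=0,\dots,2K$. Parseval's identity gives
\begin{equation}
\sum_if(\chi_i,n)^2=\frac{2K+1}{8}\sum_jn_j^2\le b^2K^2 .
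\end{equation}
Hence $|f|>b\lambda\sqrt K$ at no more than $K/\lambda^2$ nodes. Label each state by $N_K$, by the list of these nodes, and by the integer parts of $f$ there. The number of labels is at most
\begin{equation}
(W+1)\big[(2K+1)(W+2)+1\big]^{K/\lambda^2}=e^{O(K/\lambda)} .
\end{equation}
Some label is therefore shared by a set $\Omega'$ with $\ln|\Omega'|\ge K\ln b-O(K/\lambda)$.

For two states of $\Omega'$, the values of $F$ differ by at most $2b\lambda\sqrt K$ at every node. Their difference is a trigonometric polynomial of degree $K$. The maximum of such a polynomial is at most $O(\ln K)$ times its maximum on the $2K+1$ nodes \cite{Zygmund}. At any angle, all the lines of $\Omega'$ thus lie in an interval of length $w=O(\lambda^2\sqrt K)$.

For bounded errors, let each reading be $F$ rounded to the nearest multiple of $\gamma/2$. This is an allowed error. On $\Omega'$ each reading then has at most $2w/\gamma+2$ possible values, whichever angle is chosen. A strategy that always identifies the state within $m$ readings must have $(2w/\gamma+2)^m\ge|\Omega'|$, that is,
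\begin{equation}
m\ge\frac{K\ln b-O(K/\lambda)}{\Gamma+O(\ln\lambda)} .\label{adaptive}
\end{equation}

For Gaussian errors, let $n$ be uniform on $\Omega'$. Given the earlier readings, the next shift has variance at most $w^2/4$. The reading therefore adds at most $\frac12\ln(1+w^2/4\sigma^2)=\Gamma_\sigma+O(\ln\lambda)$ of information. If the error probability is at most $\epsilon$ for every state, Fano's inequality gives Eq.~(\ref{adaptive}) with $\Gamma_\sigma$ in place of $\Gamma$ and an extra factor $1-\epsilon$. Adaptivity gains nothing to leading order in either case.

\section{Conclusion}
We have determined what it takes to resolve the Fock space of a lattice gas by angle resolved cavity transmission. Averaged spectra contain the full Fock distribution, and one explicit angle displays it. They need an exponentially narrow line, however, even if all angles are scanned. When one sample is probed at successive angles, a fixed linewidth below $\gamma_c$ is enough. The least number of angles is then given by Eq.~(\ref{law}), and the readout approximates a projective measurement of all site occupations with $O(K)$ transmitted photons.

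The arithmetic choice of angles does not demand exponential accuracy. Since $|\partial F/\partial\theta|\le\pi KW$, an angular error small compared with $\gamma/(\pi KW)$ uses only a small part of the allowed reading error. On the other hand, the corrections in Eq.~(\ref{total}) decay slowly, and the leading constant is approached only for very large $K$. For lattices of present size the relevant statements are the finite bounds (\ref{perr}) and (\ref{finite}). Our results hold within the model of ref.~\cite{Agarwala}, so the atoms must stay frozen and scatter negligibly into free space during the sequence. The value of $\gamma_c$ is specific to the one dimensional geometry with the antinode fixed at $j=0$. The method measures the weights of Fock states and not the coherences between them.

Two gaps remain. Without a cutoff on the occupations, our upper and lower bounds differ by a factor $\ln\ln K$. For averaged spectra with unlimited angles, we have located the required linewidth only between $b^{-K}$ and $b^{-K/2}$, up to polynomial factors.

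\end{document}
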